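# Integral representation and homogenisation in BD via the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Maso and Donati proved an integral representation theorem, including the Cantor part, for free discontinuity functionals with linear growth on BD. They deduced deterministic and stochastic homogenisation theorems from it. We give a short proof of these results. The singular part of the energy is identified by testing the affine cell problem with a cut-off of the given function, iterating the resulting inequality, and applying the law of large numbers. The proof uses neither the De Philippis–Rindler theorem nor any rigidity or convexity result. For homogenisation it also removes the surface cell hypothesis and the rate conditions at infinity.

## 1. Setting and results

### 1.1 Functionals and integrands

We follow [DD]. Let $\mathbb M$ be the space of symmetric $d\times d$ matrices and write $|B|=\mathcal L^d(B)$. The letter $U$ denotes a bounded open subset of $\mathbb R^d$. Functions are extended by zero when necessary. For $u\in BD(U)$ we write
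$$Eu=\mathcal Eu\,\mathcal L^d+E^su,\qquad E^su=E^cu+[u]\odot\nu_u\,\mathcal H^{d-1}\llcorner J_u,\qquad P_u=\frac{dE^su}{d|E^su|}.$$

Let $Q(x,\rho)=x+(-\rho/2,\rho/2)^d$. Let $Q_\nu(x,\rho)=x+\rho Q_\nu$, where $Q_\nu$ is a fixed open unit cube centred at $0$ with two faces orthogonal to $\nu$. Put
$$\ell_A(y)=Ay,\qquad u_{x,\zeta,\nu}(y)=\zeta\,1_{\{(y-x)\cdot\nu>0\}},\qquad f^\infty(A)=\limsup_{t\to\infty}\frac{f(tA)}t .$$

Fix constants $0<c_1\le c_3$, $c_2,c_4,\dots,c_7\ge0$, $\alpha\in(0,1)$, and a modulus of continuity $\sigma$. Let $\mathfrak F$ be the class of functionals $F(u,B)\in[0,\infty]$, defined for $u\in L^1_{\rm loc}(\mathbb R^d;\mathbb R^d)$ and Borel sets $B$, such that:

- **(a)** $F(u,\cdot)$ is an outer regular Borel measure.
- **(b)** $F(u,U)=F(v,U)$ if $u=v$ a.e. in $U$.
- **(c)** $c_1|Eu|(U)-c_2|U|\le F(u,U)\le c_3|Eu|(U)+c_4|U|$ if $u\in BD(U)$, and $F(u,U)=\infty$ otherwise.
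- **(d)** $F(u+r,B)=F(u,B)$ for every infinitesimal rigid motion $r$.
- **(e)** $F(u+\ell_A,B)\le F(u,B)+c_5|A||B|$ for $A\in\mathbb M$.

We write $F\in\mathfrak F_{\rm sc}$ if, in addition, $F$ is $L^1_{\rm loc}$-lower semicontinuous on every open set. Γ-convergence always means Γ-convergence in $L^1_{\rm loc}$ on every bounded open set.

Two further conditions are imposed in [DD]. One involves the following inequality for a function $q\ge 0$ and a number $b\ge0$, required for all $s,t>0$:
$$\Big|\frac{q(s)}s-\frac{q(t)}t\Big|\le c_6\frac{b^\alpha q(s)^{1-\alpha}+b}{s}+c_6\frac{b^\alpha q(t)^{1-\alpha}+b}{t}+c_7\Big(\frac{q(s)}s+\frac{q(t)}t\Big)\Big(\frac1s+\frac1t\Big).\tag{1}$$

- **(f)** $F(u+u_{x,\zeta,\nu},B)\le F(u,B)+\sigma(|\zeta|)\,\mathcal H^{d-1}(B\cap(x+\nu^\perp))$.
- **(g)** For $u\in BD(U)$, the function $q(t)=F(tu,U)$ satisfies (1) with $b=|U|$.

For $u\in BD(U)$, let $F^a(u,\cdot)$ and $F^s(u,\cdot)$ be the absolutely continuous and singular parts of $F(u,\cdot)$ on $U$. Lemma 2 below shows that (g) implies

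- **(h)** $F^s(tu,\cdot)=tF^s(u,\cdot)$ for all $t>0$ and $u\in BD(U)$.

For a cube or rectangle $Q$, define
$$\mathfrak m^F(w,Q)=\inf\{F(v,Q):v\in BD(Q),\ v=w\text{ on }\partial Q\},$$
$$g_F(x,\zeta,\nu)=\limsup_{\rho\to0}\rho^{1-d}\,\mathfrak m^F(u_{x,\zeta,\nu},Q_\nu(x,\rho)).$$

Call a pair of nonnegative Borel integrands $f(x,A)$, $g(x,\zeta,\nu)$ *admissible* if $f$ is $c_5$-Lipschitz in $A$ and
$$c_1|A|-c_2\le f(x,A)\le c_3|A|+c_4,\qquad c_1|\zeta\odot\nu|\le g(x,\zeta,\nu)=g(x,-\zeta,-\nu)\le c_3|\zeta\odot\nu|.$$
Call it *regular* if it also satisfies the following conditions. In the notation of [DD], this means $f\in\mathcal F^\alpha$ and $g\in\mathcal G^\infty$.

- **(f4)** $t\mapsto f(x,tA)$ satisfies (1) with $b=1$ and without the $c_7$ term.
- **(g4)** $|g(x,\zeta_1,\nu)-g(x,\zeta_2,\nu)|\le\sigma(|\zeta_1-\zeta_2|)$.
- **(g5)** $t\mapsto g(x,t\zeta,\nu)$ satisfies (1) with $b=0$.

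An admissible pair defines a functional $F^{f,g}\in\mathfrak F$ by
$$F^{f,g}(u,B)=\int_Bf(x,\mathcal Eu)\,dx+\int_Bf^\infty(x,P_u)\,d|E^cu|+\int_{B\cap J_u}g(x,[u],\nu_u)\,d\mathcal H^{d-1}$$
if $u$ is locally in $BD$ near $B$, and by $+\infty$ otherwise. If $f$ does not depend on $x$, put $g^f(\zeta,\nu)=f^\infty(\zeta\odot\nu)$ and
$$I_f(u,B):=F^{f,g^f}(u,B)=\int_Bf(\mathcal Eu)\,dx+\int_Bf^\infty(P_u)\,d|E^su|.\tag{2}$$

### 1.2 The theorems

The central result is the following. Part (i) contains [DD, Theorem 7.1].

**Theorem A (integral representation).** *Let $F\in\mathfrak F_{\rm sc}$ and $f:\mathbb M\to[0,\infty)$. Let $N$ be a Borel set, σ-finite for $\mathcal H^{d-1}$, such that*
$$\lim_{\rho\to0}\rho^{-d}\,\mathfrak m^F(\ell_A,Q(x,\rho))=f(A)\qquad\text{for all }x\notin N,\ A\in\mathbb M.\tag{3}$$

*(i) If $F$ satisfies (g), or merely (h), then for all $u\in BD(U)$ and Borel $B\subset U$,*
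$$F(u,B)=\int_Bf(\mathcal Eu)\,dx+\int_Bf^\infty(P_u)\,d|E^cu|+\int_{B\cap J_u}g_F(x,[u],\nu_u)\,d\mathcal H^{d-1}.$$

*(ii) Suppose either that (h) holds and $N=\emptyset$, or that*
$$\mathfrak m^F(\ell_A,Q(x,\rho))=f(A)\rho^d\qquad\text{for all }x,\rho,A.\tag{4}$$
*Then $F=I_f$ and $g_F=g^f$.*

The next theorem contains [DD, Theorems 4.1 and 8.3].

**Theorem B (Γ-convergence).** *Let $F_n\in\mathfrak F$.*

*(i) A subsequence Γ-converges to some $F\in\mathfrak F_{\rm sc}$. If all $F_n$ satisfy (f), or all satisfy (g), then so does $F$.*

*(ii) Suppose that the $F_n$ satisfy (g) and that, for all $x$ and $A$,*
$$f(A)=\lim_{\rho\to0}\liminf_n\frac{\mathfrak m^{F_n}(\ell_A,Q(x,\rho))}{\rho^d}=\lim_{\rho\to0}\limsup_n\frac{\mathfrak m^{F_n}(\ell_A,Q(x,\rho))}{\rho^d}.\tag{5}$$
*Then $F_n$ Γ-converges to $I_f$. Moreover, for all $x,\zeta,\nu$,*
$$g^f(\zeta,\nu)=\limsup_{\rho\to0}\liminf_n\frac{\mathfrak m^{F_n}(u_{x,\zeta,\nu},Q_\nu(x,\rho))}{\rho^{d-1}},$$
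*and the same holds with $\limsup_n$. If the $F_n$ also satisfy (f), then $(f,g^f)$ is regular.*

For an admissible pair $(f,g)$, let $F_\varepsilon$ be the functional with integrands $f(x/\varepsilon,A)$ and $\varepsilon g(x/\varepsilon,\zeta/\varepsilon,\nu)$. The last two theorems contain [DD, Theorems 9.7 and 10.6].

**Theorem C (homogenisation).** *Let $(f,g)$ be admissible. Suppose that*
$$f_{\rm hom}(A)=\lim_{r\to\infty}r^{-d}\,\mathfrak m^{F^{f,g}}(\ell_A,Q(rx,r))\tag{6}$$
*exists for all $x$ and $A$ and is independent of $x$. Then $F_{\varepsilon_n}$ Γ-converges to $I_{f_{\rm hom}}$ for every sequence $\varepsilon_n\to0^+$.*

*If $(f,g)$ is regular, then $g$ is positively 1-homogeneous in $\zeta$, the pair $(f_{\rm hom},g^{f_{\rm hom}})$ is regular, and for all $x,\zeta,\nu$,*
$$\lim_{r\to\infty}r^{1-d}\,\mathfrak m^{F^{f^\infty,g}}(u_{rx,\zeta,\nu},Q_\nu(rx,r))=f^\infty_{\rm hom}(\zeta\odot\nu).\tag{7}$$

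**Theorem D (stochastic homogenisation).** *Let $(\tau_z)_{z\in\mathbb Z^d}$ be a group of measure-preserving transformations of a probability space $(\Omega,\mathcal T,\mathbb P)$. Let $f(\omega,x,A)$ and $g(\omega,x,\zeta,\nu)$ be jointly measurable and admissible for each $\omega$, with*
$$f(\omega,x+z,A)=f(\tau_z\omega,x,A),\qquad g(\omega,x+z,\zeta,\nu)=g(\tau_z\omega,x,\zeta,\nu).$$
*Then there are a jointly measurable $\tau$-invariant function $f_{\rm hom}(\omega,A)$ and a set $\Omega'\in\mathcal T$ of probability one such that (6), and hence Theorem C, holds for every $\omega\in\Omega'$. If the group is ergodic, $f_{\rm hom}$ can be taken independent of $\omega$.*

Periodic homogenisation is the case where $\Omega$ is a point.

### 1.3 Earlier proofs and what is new

The bulk and jump parts of such functionals are identified by the global method of Bouchitté, Fonseca and Mascarenhas [BFM], adapted to BD by Ebobisse and Toader [ET]. The difficulty is the Cantor part. Caroccia, Focardi and Van Goethem [CFV] represented it assuming continuity under translations. Their proof uses the De Philippis–Rindler theorem $P_u=a\odot b$ [DR], the classification of maps with $Ev=(a\odot b)|Ev|$, and iterated blow-ups.

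To my knowledge, the only earlier proof of Theorem A(i) is that of [DD]. It adapts the blow-up formula [CFV, Lemma 5.3], transfers the cell problem from cubes to parallelepipeds, and interchanges limits using (g). For homogenisation, [DD] treats regular pairs and assumes that both limits (6) and (7) exist and are independent of $x$. In the random case, (7) requires a separate $(d-1)$-dimensional ergodic argument from [CDSZ]. Purely bulk energies had been homogenised in [CFV] and [AM].

Two other routes to the singular lower bound are known for lower semicontinuity and relaxation problems. Rindler [R] uses rigidity and iterated blow-ups without the structure theorem. The papers [ADR, KR] combine [DR] with the Kirchheim–Kristensen convexity theorem [KK].

**The new step** is Section 4, which uses none of these tools. The idea is as follows. Suppose (4) holds and $w$ has compact support in a unit cube $Q$. Adding $\ell_A$ does not change the singular energy, so
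$$f(A)\le\int_Qf(A+\mathcal Ew)\,dx+F^s(w,Q)\qquad\text{for every }A.$$
The mean of $\mathcal Ew$ is $-E^sw(Q)$. Since the inequality holds for every $A$, it can be iterated. The law of large numbers then gives $f^\infty(E^sw(Q))\le F^s(w,Q)$.

This argument does not distinguish between jump and Cantor parts. That is why the surface cell formulas become conclusions in Theorems B and C, and why Theorem D needs only the bulk ergodic theorem.

Theorems C and D also allow surface integrands that are not 1-homogeneous, which (g5) excludes by Lemma 2. For these we keep the scaling of [DD]; we make no claim about the scaling $g(x/\varepsilon,\zeta,\nu)$.

Sections 3 and 5 are short versions of the classical global and localisation methods [BFM, D]. We include them so that no result of [DD] or [CFV] is used.

## 2. Preliminaries

We use the following standard facts. See [T, ACD, B] for (S1)–(S3) and [FL, Chapter 1] for (S4).

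**(S1) Compactness and traces.** Let $V$ be a bounded Lipschitz open set. The embedding $BD(V)\subset L^1(V)$ is compact. The trace $BD(V)\to L^1(\partial V)$ is continuous under strict convergence, that is, when $z_k\to z$ in $L^1(V)$ and $|Ez_k|(V)\to|Ez|(V)$. With $\nu_V$ the outer normal,
$$E(1_Vz)=Ez\llcorner V-z\odot\nu_V\,\mathcal H^{d-1}\llcorner\partial V,$$
and this formula also holds locally. If $z$ is defined across $\partial V$, its trace equals its Lebesgue value at $\mathcal H^{d-1}$-a.e. Lebesgue point on $\partial V$.

**(S2) Poincaré inequality.** If $Q$ is a cube of side $\rho$ and $z\in BD(Q)$, there is a rigid motion $r$ with
$$\rho^{-1}\int_Q|z-r|\,dx+\int_{\partial Q}|z-r|\,d\mathcal H^{d-1}\le C_d|Ez|(Q).$$
If $z$ has zero trace, one can take $r=0$.

**(S3) Fine properties.** The measure $|E^cu|$ vanishes on sets that are σ-finite for $\mathcal H^{d-1}$. The set $J_u$ is countably rectifiable with normal $\nu_u$. Consequently, for $\mathcal H^{d-1}$-a.e. $x\in J_u$,
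$$\rho^{1-d}|Eu|(Q_{\nu_u(x)}(x,\rho))\to|[u](x)\odot\nu_u(x)|>0.$$

**(S4) Covering and differentiation.** The Vitali covering theorem and the Lebesgue differentiation theorem hold for every Radon measure with centred cubes of arbitrary orientation (Besicovitch–Morse).

Write $\lambda_w=c_3|Ew|+c_4\mathcal L^d$. For $F\in\mathfrak F$ and $w\in BD(U)$ we have $F(w,\cdot)\le\lambda_w$ on $U$.

Let $V\Subset U$ be Lipschitz, $v\in BD(V)$ and $w\in BD(U)$. By (a)–(c) and (S1), the glued function $\tilde v=w+1_V(v-w)$ satisfies
$$F(\tilde v,U)\le F(v,V)+F(w,U\setminus\overline V)+\lambda_w(\partial V)+c_3\int_{\partial V}|v-w|\,d\mathcal H^{d-1},\tag{8}$$
where the traces are taken from inside $V$.

**Lemma 1.** *Let $F\in\mathfrak F$, let $Q'\Subset Q$ be cubes, and let $u,w\in BD(Q)$. Then*
$$c_1|Ew(Q)|-c_2|Q|\le\mathfrak m^F(w,Q)\le\lambda_w(Q),\tag{9}$$
$$\mathfrak m^F(w,Q)\le\mathfrak m^F(w,Q')+\lambda_w(Q\setminus Q'),\tag{10}$$
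$$|\mathfrak m^F(u,Q)-\mathfrak m^F(w,Q)|\le c_3\int_{\partial Q}|u-w|\,d\mathcal H^{d-1}.\tag{11}$$

*Proof.* Every competitor $v$ for $\mathfrak m^F(w,Q)$ has $Ev(Q)=Ew(Q)$, so (c) gives (9). Inequality (10) follows from (8).

For (11), take the centre of $Q$ as origin and let $v$ be a competitor for $\mathfrak m^F(u,Q)$. By (8), for $t<1$,
$$\mathfrak m^F(w,Q)\le F(v,Q)+\lambda_w(Q\setminus tQ)+c_3\int_{\partial(tQ)}|v-w|\,d\mathcal H^{d-1}.$$
As $t\uparrow1$, the dilations $(v-w)(t\,\cdot)$ converge strictly to $v-w$ on $Q$. So the last integral tends to $\int_{\partial Q}|u-w|\,d\mathcal H^{d-1}$. Take the infimum over $v$, then exchange $u$ and $w$. ∎

Each of (d), (e), (f) passes from $F$ to $\mathfrak m^F$ by shifting competitors. Together with (9), this shows that the function $f$ in (3) is $c_5$-Lipschitz and that $(f,g^f)$ is admissible. It also shows that $g_F$ satisfies (g4) when (f) holds.

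**Lemma 2.**

*(i) Condition (g) implies (h) and passes to Γ-limits. If (g) and (3) hold, then $f$ satisfies (f4).*

*(ii) If $(f,g)$ is regular, then $g$ is positively 1-homogeneous in $\zeta$, and $F^{f,g}$ satisfies (f) and (g).*

*Proof.* (i) Apply (g) to $(u/k,ks,kt)$ in place of $(u,s,t)$ and multiply by $k$. Every term is unchanged except the $c_7$ term, which is divided by $k$. Letting $k\to\infty$ removes that term. Shrinking $U$ to a Lebesgue null set $B$ now gives $F(su,B)/s=F(tu,B)/t$, which is (h).

Without the $c_7$ term, (g) is equivalent to
$$s^{-1}\Phi^-_{|U|}(F(su,U))\le t^{-1}\Phi^+_{|U|}(F(tu,U))\qquad(s,t>0),\tag{12}$$
where $\Phi_b^\pm(z)=\max\{0,\,z\pm c_6(b^\alpha z^{1-\alpha}+b)\}$. Both functions are continuous and nondecreasing on $[0,\infty)$. For $\Phi_b^-$, this holds because it is convex, nonnegative and zero at $0$. (This monotonicity is also used in [DD].)

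Hence (12) passes to Γ-limits, by using a recovery sequence for $tu$. It also passes to $\mathfrak m^F$, by taking infima. Apply it with boundary datum $\ell_A$ on $Q(x,\rho)$, where $x\notin N$, divide by $\rho^d$, and let $\rho\to0$. This gives (f4).

(ii) The substitution $(\zeta/k,ks,kt)$ in (g5) shows in the same way that $g$ is 1-homogeneous. Integrating (f4) and using Hölder's inequality then gives (g). Integrating (g4) gives (f). ∎

## 3. The bulk and jump parts

**Proposition 3.** *Let $F\in\mathfrak F_{\rm sc}$ satisfy (3), and let $u\in BD(U)$. Then, on $U$,*
$$F^a(u,\cdot)=f(\mathcal Eu)\,\mathcal L^d,\qquad F(u,\cdot)\llcorner J_u=g_F(x,[u],\nu_u)\,\mathcal H^{d-1}\llcorner J_u.$$

*Proof.* Let $\mu=\mathcal L^d+|Eu|$. Write $Q_{x,\rho}=Q_{\nu_u(x)}(x,\rho)$ if $x\in J_u$, and $Q_{x,\rho}=Q(x,\rho)$ otherwise. We claim that
$$\liminf_{\rho\to0}\frac{F(u,Q_{x,\rho})-\mathfrak m^F(u,Q_{x,\rho})}{\mu(Q_{x,\rho})}=0\qquad\text{for $\mu$-a.e. }x\in U.\tag{13}$$

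Otherwise, for some $\eta,a>0$, the lower limit exceeds $\eta$ on a set of outer $\mu$-measure greater than $a$. Fix $\delta>0$. By (S4) there are finitely many cubes $Q_i\Subset U$ with disjoint closures and sides less than $\delta$, and competitors $v_i$ for $\mathfrak m^F(u,Q_i)$, such that
$$\mu(\partial Q_i)=0,\qquad\sum_i\mu(Q_i)\ge a,\qquad F(v_i,Q_i)\le F(u,Q_i)-\eta\mu(Q_i).$$
Replace $u$ by $v_i$ on each $Q_i$ and call the result $u^\delta$. By (8), $F(u^\delta,U)\le F(u,U)-\eta a$. By (S2) and (c),
$$\|u^\delta-u\|_{L^1}\le C_d\,\delta\sum_i|E(v_i-u)|(Q_i)\le C\delta,$$
with $C$ independent of $\delta$. This contradicts lower semicontinuity and proves (13).

By (13), (S3) and (S4), the densities of $F(u,\cdot)$ with respect to $\mathcal L^d$ and $\mathcal H^{d-1}\llcorner J_u$ are, respectively,
$$\limsup_{\rho\to0}\rho^{-d}\,\mathfrak m^F(u,Q_{x,\rho})\qquad\text{and}\qquad\limsup_{\rho\to0}\rho^{1-d}\,\mathfrak m^F(u,Q_{x,\rho}).$$

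For a.e. $x$, with $A=\mathcal Eu(x)$, we have $|E(u-\ell_A)|(Q_{x,\rho})=o(\rho^d)$. By (S2), (d) and (11), we may replace $u$ by $\ell_A$ in the first density. Since $|N|=0$, that density equals $f(\mathcal Eu(x))$ a.e.

For $\mathcal H^{d-1}$-a.e. $x\in J_u$, the functions $u(x+\rho\,\cdot)-u^-(x)$ converge strictly on $Q_{\nu_u(x)}$ to $u_{0,[u](x),\nu_u(x)}$. This follows from the definition of $J_u$ and from (S3). Their traces therefore converge. By (d) and (11), we may replace $u$ by $u_{x,[u](x),\nu_u(x)}$ in the second density. It thus equals $g_F(x,[u](x),\nu_u(x))$, which is in particular measurable. ∎

## 4. The singular part

We write $\langle\cdot\rangle$ for expectation. The next lemma uses the classical device of iterating a sub-mean-value inequality along a random walk.

**Lemma 4.** *Let $f:\mathbb M\to\mathbb R$ be Lipschitz, let $G$ be an integrable $\mathbb M$-valued random variable, and let $c\in\mathbb R$. If*
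$$f(A)\le\langle f(A-G)\rangle+c\qquad\text{for every }A\in\mathbb M,$$
*then $f^\infty(\langle G\rangle)\le c$.*

*Proof.* Let $S_k$ be the sum of $k$ independent copies of $G$. By induction and Fubini's theorem, $f(A)\le\langle f(A-S_k)\rangle+kc$ for all $A$. Taking $A=k\langle G\rangle$ gives
$$\frac{f(k\langle G\rangle)}k\le\frac{f(0)}k+\operatorname{Lip}(f)\,\Big\langle\Big|\frac{S_k}k-\langle G\rangle\Big|\Big\rangle+c.$$
The middle term tends to $0$ by the $L^1$ law of large numbers. Since $f$ is Lipschitz, the upper limit defining $f^\infty$ can be taken along the integers. ∎

**Proposition 5.** *Let $F\in\mathfrak F_{\rm sc}$ satisfy (3), and let $u\in BD(U)$. The identity*
$$F^s(u,\cdot)=f^\infty(P_u)\,|E^su|$$
*holds on $U$ if (4) holds, and on $U\setminus N$ if (h) holds.*

*Proof.* Put $\mu=|E^su|$. By (c), $F^s(u,\cdot)=\theta\mu$ with $0\le\theta\le c_3$. By (S4), $\mu$-a.e. $x$ has the following properties, where $P=P_u(x)$, $Q_\rho=Q(x,\rho)$ and $\rho\to0$:
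$$|P|=1,\qquad\frac{\rho^d+\int_{Q_\rho}|\mathcal Eu|\,dy+|E^su-P\mu|(Q_\rho)}{\mu(Q_\rho)}\to0,\qquad\frac{F^s(u,Q_\rho)}{\mu(Q_\rho)}\to\theta(x).\tag{14}$$
Fix such a point. Note that $f^\infty$ is $c_5$-Lipschitz and positively 1-homogeneous.

**Step 1: upper bound.** Let $\beta>f^\infty(P)$, and choose $C_\beta\ge0$ with $f(tP)\le\beta t+C_\beta$ for all $t\ge0$. Denote mollification by the subscript $\delta$. On a cube $Q'\Subset Q_\rho\Subset U$, for small $\delta$,
$$f(\mathcal Eu_\delta)\le\beta\mu_\delta+C_\beta+c_5|(Eu-P\mu)_\delta|.$$
By Proposition 3, the integral of the left side over $Q'$ is $F(u_\delta,Q')$. Let $\delta\to0$, use lower semicontinuity, and then let $Q'\uparrow Q_\rho$. We obtain
$$F(u,Q_\rho)\le\beta\mu(Q_\rho)+C_\beta\rho^d+c_5|Eu-P\mu|(Q_\rho).$$
By (14), $\theta(x)\le\beta$. Hence $\theta(x)\le f^\infty(P)$.

**Step 2: a test function.** Let $Q'\Subset Q$ be cubes and $v\in BD(Q)$. Let $\varphi\in C_c^\infty(Q;[0,1])$ equal $1$ on $Q'$. Then $\ell_A+\varphi v$ is a competitor for $\mathfrak m^F(\ell_A,Q)$. By (e), its singular energy equals that of $\varphi v$. Since $E^s(\varphi v)=\varphi E^sv$, Proposition 3, (b) and (c) give
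$$\mathfrak m^F(\ell_A,Q)\le\int_Qf(A+\mathcal E(\varphi v))\,dy+F^s(v,Q)+c_3|E^sv|(Q\setminus Q')\tag{15}$$
for every $A$. Since $\varphi v$ has compact support, $E(\varphi v)(Q)=0$. That is,
$$-\int_Q\mathcal E(\varphi v)\,dy=\int_Q\varphi\,dE^sv.\tag{16}$$

**Step 3: lower bound under (4).** Take $v=u$ and $Q=Q_\rho$. The left side of (15) is $f(A)|Q|$. Apply Lemma 4 to $G=-\mathcal E(\varphi u)$, viewed as a random variable on $Q$ with normalised Lebesgue measure. By (16),
$$f^\infty\Big(\int_Q\varphi\,dE^su\Big)\le F^s(u,Q)+c_3\mu(Q\setminus Q').$$
Letting $Q'\uparrow Q$ gives $f^\infty(E^su(Q_\rho))\le F^s(u,Q_\rho)$. Divide by $\mu(Q_\rho)$ and use (14) to get $f^\infty(P)\le\theta(x)$.

**Step 4: lower bound under (h), for $x\notin N$.** We repeat Step 3 after normalising $u$. Fix $\kappa\in(0,1)$. The ratio $\mu(Q_\rho)/\rho^d$ tends to infinity, so it cannot be eventually decreasing along $\rho=\kappa^j$. Hence there are $\rho_n\to0$ with
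$$\mu(Q_{\kappa\rho_n})\ge\kappa^d\mu(Q_{\rho_n}).$$
(This choice of radii is standard; compare [FM].)

Let $Y=Q(0,1)$, and let $r_n$ be the rigid motion given by (S2) for $u$ on $Q_{\rho_n}$. Set
$$v_n=\frac{\rho_n^d}{\mu(Q_{\rho_n})}(u-r_n),\qquad z_n(y)=\frac{v_n(x+\rho_ny)}{\rho_n}.$$
By (14), $|Ez_n|(Y)\to1$ and $\|\mathcal Ez_n\|_{L^1(Y)}\to0$. By (S2) and (S1), a subsequence of $z_n$ converges in $L^1(Y)$ to some $z$.

Fix $\psi\in C_c^\infty(Y;[0,1])$ equal to $1$ on $\kappa Y$. Then
$$G_n:=-\mathcal E(\psi z_n)=-\psi\,\mathcal Ez_n-z_n\odot\nabla\psi\ \longrightarrow\ G:=-z\odot\nabla\psi\qquad\text{in }L^1(Y).$$
Apply (15) and (16) with $v=v_n$, $Q=Q_{\rho_n}$, $Q'=Q_{\kappa\rho_n}$ and $\varphi=\varphi_n:=\psi((\cdot-x)/\rho_n)$. Dividing by $\rho_n^d$ and using (d) and (h), we get
$$\frac{\mathfrak m^F(\ell_A,Q_{\rho_n})}{\rho_n^d}\le\int_Yf(A-G_n)\,dy+\frac{F^s(u,Q_{\rho_n})}{\mu(Q_{\rho_n})}+c_3(1-\kappa^d),$$
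$$\int_YG_n\,dy=\frac1{\mu(Q_{\rho_n})}\int\varphi_n\,dE^su.$$
Let $n\to\infty$. By (3), (14) and the choice of $\rho_n$, for every $A$,
$$f(A)\le\int_Yf(A-G)\,dy+\theta(x)+c_3(1-\kappa^d),\qquad\Big|\int_YG\,dy-P\Big|\le1-\kappa^d.$$
The function $G$ does not depend on $A$, so Lemma 4 yields
$$f^\infty(P)\le\theta(x)+(c_3+c_5)(1-\kappa^d).$$
Let $\kappa\uparrow1$. ∎

**Proof of Theorem A.** Since $|E^cu|(N)=0$, part (i) follows from Lemma 2 and Propositions 3 and 5.

In both cases of (ii), the same propositions give $F=I_f$. This functional is translation invariant, so $g_F$ does not depend on $x$. For $\zeta\ne0$, comparing (2) with Proposition 3 for $u=u_{0,\zeta,\nu}$ gives $g_F=g^f$. For $\zeta=0$, both vanish by (9). ∎

## 5. Proof of Theorem B

**Lemma 6.** *Let $U'\Subset U$ and $W$ be bounded open sets. Let $F\in\mathfrak F$, and let $u,w\in L^1_{\rm loc}$ satisfy $u\in BD(U)$ and $w\in BD(W)$. There is an open set $V$ with $U'\Subset V\Subset U$ such that $v=w+1_V(u-w)$ satisfies*
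$$F(v,U'\cup W)\le F(u,U)+F(w,W)+C\int_{U\cap W}|u-w|\,dx.$$
*The constant $C$ depends only on $U'$, $U$ and $c_3$.*

*Proof.* Take $\varphi\in C_c^\infty(U;[0,1])$ equal to $1$ on $U'$, and let $V=\{\varphi>t\}$. For a.e. $t\in(0,1)$:

- $\partial V$ is smooth, by Sard's theorem;
- $|Ew|(W\cap\partial V)=0$;
- $\mathcal H^{d-1}$-a.e. point of $\partial V$ is a Lebesgue point of $u-w$, by the coarea formula.

By (S1) and the coarea formula, we can choose such a $t$ with
$$|Ev|(W\cap\partial V)\le\int_{W\cap\partial V}|u-w|\,d\mathcal H^{d-1}\le\|\nabla\varphi\|_\infty\int_{U\cap W}|u-w|\,dx.$$
Split $U'\cup W$ into its parts in $V$, outside $\overline V$, and on $\partial V$, and apply (a)–(c). ∎

**Proof of B(i).** Let $F'$ and $F''$ be the lower and upper Γ-limits. By the general compactness theorem for increasing functionals on a separable metric space [D, Theorem 16.9], along a subsequence
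$$F(u,O):=\sup_{U\Subset O}F'(u,U)=\sup_{U\Subset O}F''(u,U)\qquad\text{for all }u\text{ and all open }O.$$
From its definition, $F$ is local and lower semicontinuous in $u$. It is increasing, inner regular and superadditive in $O$. It satisfies (c), by constant sequences and the lower semicontinuity of $|Eu|(U)$.

Applying Lemma 6 to recovery sequences gives
$$F''(u,U'\cup W)\le F''(u,U)+F''(u,W)\qquad(U'\Subset U).\tag{17}$$
So $F(u,\cdot)$ is also subadditive. By the De Giorgi–Letta criterion [D, Theorem 14.23], a set function with these properties extends by outer regularity to a Borel measure.

Suppose $F(u,U)<\infty$, so that $u\in BD(U)$. Given a compact set $K\subset U$, choose $K\subset U'\Subset U''\Subset U$. Then (17) gives
$$F''(u,U)\le F''(u,U'')+F''(u,U\setminus K)\le F(u,U)+\lambda_u(U\setminus K).$$
Letting $K\uparrow U$ shows that $F=F'=F''$ on bounded open sets.

Conditions (d), (e) and (f) pass to the limit on bounded open sets by shifting recovery sequences, and then to Borel sets by regularity. Condition (g) passes to the limit by Lemma 2. ∎

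**Lemma 7.** *Let $F_n\in\mathfrak F$ Γ-converge to $F$. For cubes $Q'\Subset Q$ and $w\in BD(Q)$,*
$$\limsup_n\mathfrak m^{F_n}(w,Q)\le\mathfrak m^F(w,Q)\le\liminf_n\mathfrak m^{F_n}(w,Q')+\lambda_w(Q\setminus Q').\tag{18}$$

*Proof.* Let $v$ be a competitor for $\mathfrak m^F(w,Q)$, with recovery sequence $v_n$. Let $K\subset U'\Subset Q$ with $K$ compact. Join $v_n$ to $v$ by Lemma 6, with $U=Q$ and $W=Q\setminus K$. This gives
$$\mathfrak m^{F_n}(w,Q)\le F_n(v_n,Q)+\lambda_v(Q\setminus K)+o(1).$$
Letting $n\to\infty$ and $K\uparrow Q$ proves the first inequality.

For the second, extend almost minimisers for $\mathfrak m^{F_n}(w,Q')$ by $w$ to $Q$. By (8), their energies are at most $\mathfrak m^{F_n}(w,Q')+\lambda_w(Q\setminus Q')+o(1)$. By (c), (S2) and (S1), they are precompact in $L^1(Q)$. Every limit equals $w$ outside $Q'$, so the Γ-liminf inequality gives the claim. ∎

**Proof of B(ii).** Hypothesis (5) is inherited by subsequences. Let $F$ be any subsequential Γ-limit; it satisfies (g). Apply (18) to $w=\ell_A$ and concentric cubes of sides $\rho-\rho^2$ and $\rho$. The error term is $O(\rho^{d+1})$, so (3) holds with $N=\emptyset$. Theorem A(ii) gives $F=I_f$ and $g_F=g^f$. By B(i) and the Urysohn property [D, Proposition 8.3], the whole sequence Γ-converges.

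Now apply (18) in the same way to $w=u_{x,\zeta,\nu}$. The error term is $O(\rho^d)$, so both iterated surface limits equal $g_F=g^f$.

Finally, $f$ satisfies (f4) by Lemma 2, and $g^f$ satisfies (g5) because it is 1-homogeneous. Under (f), the function $g^f=g_F$ satisfies (g4). ∎

## 6. Proof of Theorem C

If $v(y)=u(\varepsilon y)/\varepsilon$, then $Eu(B)=\varepsilon^dEv(B/\varepsilon)$ and $[v](y)=[u](\varepsilon y)/\varepsilon$. Hence
$$F_\varepsilon(u,B)=\varepsilon^dF^{f,g}(v,B/\varepsilon).\tag{19}$$
So (6) says that $\mathfrak m^{F_\varepsilon}(\ell_A,Q)\to f_{\rm hom}(A)|Q|$ for every cube $Q=Q(x,\rho)$.

All $F_\varepsilon$ belong to $\mathfrak F$. Letting $Q'\uparrow Q$ in (18), we see that every subsequential Γ-limit satisfies (4) with $f_{\rm hom}$. By Theorem A(ii), it equals $I_{f_{\rm hom}}$. Theorem B(i) and the Urysohn property prove the first assertion.

Now let $(f,g)$ be regular. By Lemma 2, $g$ is 1-homogeneous, so the rescaled pairs are regular and all $F_\varepsilon$ satisfy (f) and (g). Theorem B(ii) then shows that $(f_{\rm hom},g^{f_{\rm hom}})$ is regular.

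To prove (7), we apply the first assertion to the 1-homogeneous functional $H=F^{f^\infty,g}$. Take $t=1$ and let $s\to\infty$ in (f4). For every $\eta\in(0,1)$ this gives
$$|f-f^\infty|\le c_6(1+f^{1-\alpha})\le\eta f^\infty+C_\eta .$$
Integrating and taking infima, we obtain
$$\Big|\frac{\mathfrak m^{F^{f,g}}(\ell_{tA},Q)}{t|Q|}-\frac{\mathfrak m^H(\ell_A,Q)}{|Q|}\Big|\le\eta c_3|A|+\frac{C_\eta}t.$$
Take $Q=Q(rx,r)$ and let $r\to\infty$, then $t\to\infty$, then $\eta\to0$. This shows that $H$ satisfies (6) with limit $f_{\rm hom}^\infty$. Hence its rescalings $H_\varepsilon$ Γ-converge to $H_0=I_{f^\infty_{\rm hom}}$, which satisfies (4).

Put $w=u_{x,\zeta,\nu}$. The integrand of $H_0$ is 1-homogeneous and independent of $x$. By dilation, $\rho^{1-d}\mathfrak m^{H_0}(w,Q_\nu(x,\rho))$ is therefore independent of $\rho$. By Theorem A(ii), it equals $f^\infty_{\rm hom}(\zeta\odot\nu)$.

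Use the first inequality of (18) with $Q=Q_\nu(x,1)$, and the second with $Q'=Q_\nu(x,1)$ and $Q=Q_\nu(x,\rho)$, $\rho\downarrow1$. We get
$$\mathfrak m^{H_\varepsilon}(w,Q_\nu(x,1))\to f^\infty_{\rm hom}(\zeta\odot\nu).$$
By (19) and the homogeneity of $H$, this is (7) with $r=1/\varepsilon$. ∎

## 7. Proof of Theorem D

We use the Akcoglu–Krengel theorem [AK] in the form of [DM, Proposition 1]:

> Let $M(\omega,R)$ be defined for half-open coordinate rectangles $R$ and be measurable in $\omega$ for the completion of $\mathcal T$. Suppose that $0\le M(\omega,R)\le C|R|$, that $M(\omega,\cdot)$ is subadditive under finite partitions, and that $M(\omega,R+z)=M(\tau_z\omega,R)$ for $z\in\mathbb Z^d$. Then, almost surely, $r^{-d}M(\omega,Q(rx,r))$ converges for every $x$ to a limit independent of $x$.

Here we identify a half-open rectangle with its interior. Write $F^\omega=F^{f(\omega),g(\omega)}$ and
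$$M_A(\omega,R)=\mathfrak m^{F^\omega}(\ell_A,R).$$
The bound follows from (c), and covariance follows from stationarity and (d). Subadditivity follows by joining competitors, which by (S1) creates no energy on the interfaces.

**Measurability.** As in [CDSZ], we use a projection argument. Fix $A$ and $R$, and let $X\subset L^1(R;\mathbb R^d)$ be the set of competitors. By (S1), $u\in X$ exactly when $z=1_R(u-\ell_A)$ satisfies $|Ez|(\mathbb R^d)=|Ez|(R)<\infty$. Total variation on an open set is lower semicontinuous, so $X$ is Borel.

The same lower semicontinuity, and the continuity of $u\mapsto\int\phi\,dEu$ for $\phi\in C_c^1(R)$, show that $\mu_u=\mathcal L^d+|Eu|$ and $Eu$ are Borel kernels from $X$ to $R$. Taking limits of quotients on $Q(x,1/k)$ gives jointly Borel versions $a(u,x)$ of $d\mathcal L^d/d\mu_u$ and $p(u,x)$ of $dEu/d\mu_u$.

The blow-ups $u(x+\cdot/k)\in L^1(Q(0,1))$ depend continuously on $(u,x)$. So their limit exists on a Borel set and is a Borel map there. We have $x\in J_u$ exactly when this limit has the form $c+u_{0,\zeta,\nu}$ with $\zeta\ne0$. Such functions form a σ-compact set, and they determine $\pm(\zeta,\nu)$ continuously. Thus the relation $x\in J_u$ and a choice of $([u](x),\nu_u(x))$ are jointly Borel.

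Now $F^\omega(u,R)=\int_Rh(\omega,u,x)\,d\mu_u(x)$, where
$$h=\begin{cases}a\,f(\omega,x,p/a)&\text{if }a>0,\\ f^\infty(\omega,x,p)&\text{if }a=0,\ x\notin J_u,\\ g(\omega,x,[u],\nu_u)/|[u]\odot\nu_u|&\text{if }a=0,\ x\in J_u.\end{cases}$$
The function $h$ is jointly measurable, so $(\omega,u)\mapsto F^\omega(u,R)$ is $\mathcal T\otimes\mathcal B(X)$-measurable. The set $\{M_A(\cdot,R)<t\}$ is therefore the projection onto $\Omega$ of a measurable subset of $\Omega\times L^1(R;\mathbb R^d)$. Since $L^1$ is a Polish space, this projection belongs to the completion of $\mathcal T$ [CV, Theorem III.23].

**Conclusion.** Apply the ergodic theorem to $M_A$ for all rational $A$. Discard countably many null sets and their translates. We obtain an invariant set $\Omega'\in\mathcal T$ of probability one on which all these limits exist and are $\mathcal T$-measurable. Since $M_A(\omega,R)/|R|$ is $c_5$-Lipschitz in $A$, (6) holds on $\Omega'$ for every $A$, and $f_{\rm hom}$ is jointly measurable.

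Apply (10) to $Q(z,r)\Subset Q(0,r+2|z|+1)$ and use covariance. This gives $f_{\rm hom}(\omega,A)\le f_{\rm hom}(\tau_z\omega,A)$ on $\Omega'$. Applying the same inequality to $\tau_z\omega$ and $-z$ gives equality.

Outside $\Omega'$, set $f_{\rm hom}(\omega,\cdot)=f_{\rm hom}(\omega_0,\cdot)$ for a fixed $\omega_0\in\Omega'$. In the ergodic case, the invariant functions $f_{\rm hom}(\cdot,A)$, with $A$ rational, are almost surely constant. After shrinking $\Omega'$, $f_{\rm hom}$ is thus independent of $\omega$. ∎
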